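# Optimal Auctions with Unknown Correlation and Large Supply

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a seller who knows the distribution of each buyer's valuation but not how the buyers are correlated, and who maximizes worst-case revenue. Near-optimal mechanisms for this problem have been known only for a single item and identically distributed buyers.

We solve the problem asymptotically in the supply, for any number of buyers, arbitrary finitely supported marginals and arbitrary combinatorial valuations. With $m$ goods and $\tilde O(m/\epsilon^4)$ copies of each, the optimal guarantee is within a factor $1-\epsilon$ of the convex envelope of the ex ante relaxation. A dominant-strategy mechanism attains this bound, and no Bayesian mechanism can guarantee more than the envelope. For $k$ identical units, an explicit score auction obtains a $1-\sqrt{2/k}$ fraction of the optimum, whereas the ratio of static posted prices converges to exactly $1-1/e$. As a consequence, Carroll's separation theorem holds for many additive buyers up to a factor $1-\sqrt{2/k}$.

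## 1 Introduction

We consider a seller who offers a limited stock of goods to many buyers. When valuations are independent and supply is large, this problem is well understood. The seller attaches a shadow cost to each good and screens every buyer separately against these costs, losing a vanishing fraction of the optimal revenue [Yan11, Ala14].

Independence is a strong assumption. Buyers respond to common shocks, and their joint distribution is much harder to estimate than its marginals. Carroll [Car17] proposed to take only the marginals as known and to evaluate a mechanism under the worst joint distribution. He solved this problem for one buyer with several goods. Gravin and Lu [GL18a] extended his solution to budgets and posed the case of multiple buyers as an open problem [GL18b].

> How should a seller who knows only each buyer's marginal distribution sell a limited supply?

Progress has been confined to a single item. Bei, Gravin, Lu, and Tang [BGLT19] showed that posted prices give a $4.78$-approximation. Second-price auctions are asymptotically optimal when all marginals are identical [BGLT19, HL22]. We know of no earlier near-optimal mechanism for non-identical marginals or for multi-dimensional buyers.

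### 1.1 Our Model

There are $m$ goods with $k$ copies each, and $n$ risk-neutral buyers with quasi-linear utility. Each buyer receives a bundle $B\subseteq[m]$. Buyer $i$ has a finite set $T_i$ of valuations $v:2^{[m]}\to\mathbb R_{\ge0}$ with $v(\emptyset)=0$. The seller knows her marginal $F_i$, which has full support on $T_i$.

**Truthful mechanisms.** A mechanism is *truthful* if, for all reports of the others, truth-telling maximizes a buyer's utility and makes it nonnegative, in expectation over the mechanism's coins. Its *guarantee* is its lowest expected revenue over all couplings of $F_1,\dots,F_n$. Let $\mathsf{OPT}$ be the supremum of the guarantees of truthful mechanisms.

**Bayesian mechanisms.** A seller might hope to do better by exploiting the buyers' beliefs. Suppose nature draws a public signal with finitely many values, conditional on which valuations are independent, while the unconditional marginals remain $F_i$. The seller sees the signal and runs an optimal Bayesian incentive compatible, interim individually rational mechanism. Let $\mathsf{OPT}^{B}$ be the infimum of her revenue over such signals. By the revelation principle, no mechanism with voluntary participation guarantees more across all information structures, whichever equilibrium is played.

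**Random production costs.** For $\lambda\in\mathbb R^m_{\ge0}$, let $\Pi_i(G_i,\lambda)$ be the optimal profit from buyer $i$ alone when her valuation has distribution $G_i$ and good $j$ costs $\lambda_j$ to produce. Write $\|\cdot\|$ for the $\ell_1$ norm, and define

$$
J(G,\lambda)=k\|\lambda\|+\sum_i\Pi_i(G_i,\lambda),\qquad
U=\inf\big\{\mathbb E\,[J(G,\lambda)]:\ \mathbb E[G_i]=F_i\ \ \forall i\big\}.
$$

The infimum ranges over finitely supported random tuples $(\lambda,G_1,\dots,G_n)$. The quantity $\min_\lambda J(G,\lambda)$ is the Lagrangian form of the ex ante relaxation, and $U$ is its convex envelope evaluated at $F$.

### 1.2 Our Results

Our main theorem identifies the optimal guarantee when supply is large.

**Theorem 1.1 (Optimal Guarantee with Large Supply).** *There is an absolute constant $C$ with the following property. If $\epsilon\in(0,1/2)$ and $k\ge Cm\epsilon^{-4}\ln(m/\epsilon)$, then*

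$$
(1-\epsilon)\,U\ \le\ \mathsf{OPT}\ \le\ \mathsf{OPT}^B\ \le\ U .
$$

The required supply does not depend on the number of buyers, the number of types or the range of values. The theorem has two structural consequences, each up to the factor $1-\epsilon$. The worst correlation is a public common shock, and dominant-strategy mechanisms are optimal among all mechanisms. We prove it in Section 4.

**Technical Overview.** The upper bound is weak duality. The lower bound has two steps.

*Step 1: Menus for a known cost vector.* A supporting hyperplane of $U$ gives each type a revenue target $\mu_i(v_i)$. For each $\lambda$, the minimax theorem gives every buyer a menu, and together these menus earn profit at least $\sum_i\mu_i(v_i)-k\|\lambda\|$ on every profile. Since the total target is additive across buyers, its expectation is $U$ under every coupling.

*Step 2: Learning the cost vector.* By linear programming duality, some mixture of these menus respects the supply and collects the total target. The mixture depends on the realized profile, so we learn it from a random sample of the buyers.

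**Identical Units.** For one good, the mechanism is explicit and the rate is better.

**Theorem 1.2.** *Let $m=1$ and $k\ge3$. There is a distribution over deterministic truthful score auctions whose guarantee is at least $(1-\sqrt{2/k})\,U$. At the loss of a further factor $k/(k+1)$, its parameters can be computed in time polynomial in $k$ and the size of the marginals.*

A *static posted-price mechanism* fixes an order and a price for each buyer in advance, possibly at random, and makes the offers while stock remains. With independent values, such mechanisms become optimal as $k$ grows [Yan11]. With unknown correlation they do not. Let $\alpha_k$ be the infimum, over instances, of their best guarantee divided by $\mathsf{OPT}$.

**Theorem 1.3.** *For $m=1$ and $k\ge3$,*

$$
1-\Big(\frac{k}{k+1}\Big)^k\ \le\ \alpha_k\ \le\ \frac{1-1/e}{1-\sqrt{2/k}} .
$$

*In particular, $\alpha_k\to1-1/e$.*

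Finally, we consider Carroll's setting with many buyers.

**Theorem 1.4.** *Suppose buyers are additive, $k\ge3$, and the seller knows only the finitely supported marginal of each buyer's value for each good. For every $m$, running a separate score auction for each good obtains at least a $1-\sqrt{2/k}$ fraction of the optimal guarantee.*

These three theorems are proved in Section 3. Our results are asymptotic in $k$ and do not give the exact optimum for a single item. We do not claim that the mechanism of Theorem 1.1 is computationally efficient.

### 1.3 Related Work

**Correlation-Robust Mechanism Design.** The closest works are [BGLT19, HL22] and that of Zhang [Zha21], who derives optimal single-item auctions for identical marginals under further conditions. Bounding worst-case revenue by a sum of functions of single coordinates is the dual approach of [GL18a]. Babaioff et al. [BFGLT20] study one unit-demand buyer with unknown correlation across items.

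**Foundations of Dominant Strategies.** Chung and Ely [CE07] show that dominant-strategy auctions are maxmin optimal against unknown beliefs, for a known joint distribution that satisfies a regularity condition. Theorem 1.1 is an asymptotic statement of this kind for known marginals. It needs neither regularity nor one-dimensional types.

**Duality and Sampling.** Decomposing an auction into single-buyer problems goes back to Myerson [Mye81], and the ex ante relaxation is developed in [Yan11, Ala14]. The Poisson comparison in Section 3.3 is familiar from [Yan11]. Tang, Tao, and Wang [TTW26] bound a single-buyer guarantee by minimizing jointly over the prior and the dual variables, and $U$ is a joint minimization of the same type. The convex envelope is the standard tool of Bayesian persuasion [KG11]. Learning offers from a sample of buyers is due to [GHW01, BBHM08], and learning shadow prices from a sample appears in [DH09].

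## 2 Preliminary

A *menu* for buyer $i$ assigns to each $v\in T_i$ a lottery over bundles and a price $p(v)$. Each type weakly prefers her own option to every other option, and to the null option of receiving and paying nothing. Let $q(v)\in[0,1]^m$ list the probabilities of receiving each good. The *profit* from type $v$ is $p(v)-\lambda\cdot q(v)$, and $\Pi_i(G_i,\lambda)$ is the largest expected profit of a menu. Hence

$$
\Pi_i(G_i,0)-\|\lambda\|\le\Pi_i(G_i,\lambda)\le\Pi_i(G_i,0).\tag{1}
$$

Given $\lambda$, we may delete all options with negative profit, add the null option, and let the affected types choose again. This lowers the profit from no type. We may also assign the null option to the identically zero valuation. The optimum is therefore attained in the polytope $\mathcal M_i(\lambda)$ of menus in which all profits are nonnegative and the zero valuation takes the null option. In such a menu, $0\le p(v)\le\max_Bv(B)$.

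**Lemma 2.1.** *If valuations are independent with distributions $G_i$, then every Bayesian incentive compatible, interim individually rational mechanism earns at most $J(G,\lambda)$, for every $\lambda\ge0$. Consequently, $\mathsf{OPT}\le\mathsf{OPT}^B\le U$.*

*Proof.* By independence, buyer $i$'s interim allocations and payments form a menu, once types outside the support of $G_i$ pick their favorite option. Revenue equals total profit plus total cost. The profit is at most $\sum_i\Pi_i(G_i,\lambda)$, and the cost is at most $k\|\lambda\|$.

Taking $(\lambda,G)$ as the public signal gives $\mathsf{OPT}^B\le U$. A truthful mechanism is Bayesian incentive compatible and individually rational conditional on any such signal, so $\mathsf{OPT}\le\mathsf{OPT}^B$. ∎

## 3 Mechanisms for Identical Units

In Sections 3.1–3.3 we take $m=1$, so types are numbers. Let $T_i^+=T_i\setminus\{0\}$. A *tail* is a nonincreasing function $Q:T_i^+\to[0,1]$. It describes the distribution on $T_i\cup\{0\}$ with $\Pr[v\ge p]=Q(p)$. Let $\bar F_i$ be the tail of $F_i$.

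A posted price is optimal for one buyer [Mye81], so the optimal profit at cost $w$ is

$$
\Pi(Q,w)=\max_p\,(p-w)^+Q(p).
$$

This expression is nondecreasing and sublinear in $Q\ge0$, and nonincreasing in $w$.

### 3.1 A Program over Price Weights

For $w,r\ge0$, let $Q_{w,r}(p)=1$ if $p\le w$, and $Q_{w,r}(p)=\min\{1,r/(p-w)\}$ otherwise. This is a tail with $\Pi(Q_{w,r},w)\le r$. Given weights $a_i(p)\ge0$ on $T_i^+$, define

$$
\mu_i(v)=\sum_{p\le v}a_i(p),\qquad
\gamma_i(w)=\max_{r\ge0}\Big[\sum_pa_i(p)\,Q_{w,r}(p)-r\Big].
$$

The function $\gamma_i$ is nondecreasing, and taking $r=0$ shows $\gamma_i(w)\ge\mu_i(w)\ge0$. Consider the program

$$
\max_{a\ge0}\ \sum_i\mathbb E_{F_i}[\mu_i(v)]\quad\text{subject to}\quad\sum_i\gamma_i(w)\le kw\quad\forall w\ge0.\tag{P}
$$

**Lemma 3.1.** *Program (P) has a feasible solution of value at least $U$.*

*Proof.* For a real vector $x=(x_i(p))$, define

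$$
\bar U(x)=\inf\Big\{\sum_s\nu_s\Big(kw_s+\sum_i\Pi(Q_{is},w_s)\Big):\ \sum_s\nu_sQ_{is}\ge x_i\ \ \forall i\Big\}.
$$

The infimum ranges over finite families of *states* $s$, each with a mass $\nu_s\ge0$, a cost $w_s\ge0$ and tails $Q_{is}$. The masses need not sum to one.

We claim that $\bar U(\bar F)\ge U$. Take a family that is feasible for $\bar F$. We first make its constraints tight. Match the measure with tail $\sum_s\nu_sQ_{is}$ to $F_i$ by rank from the top, and send the surplus mass to zero. This defines a Markov kernel that never increases a value. Applying it in every state gives $\sum_s\nu_sQ_{is}=\bar F_i$ without increasing the objective.

We next make the total mass one. If it is smaller, add a state with zero cost and zero tails. If it is larger, keep the unit of mass with the highest costs, splitting a state if necessary. Let $w^*$ be the lowest cost that is kept, and let $R_i$ be the sum of $\nu_sQ_{is}$ over the dropped states.

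Let $z_{is}$ be the probability of value zero in a kept state $s$, and put $z_i=\sum_{s\text{ kept}}\nu_sz_{is}$. Since $F_i$ has total mass one, $z_i$ is at least the mass that $R_i$ puts on positive values. If $R_i\ne0$, we may therefore add $(z_{is}/z_i)R_i$ to each kept $Q_{is}$ and still have a tail. This restores the marginal and raises buyer $i$'s term by at most

$$
\Pi(R_i,w^*)\le\sum_{s\text{ dropped}}\nu_s\,\Pi(Q_{is},w_s).
$$

The result is feasible in the definition of $U$, and its objective is no larger. This proves the claim.

The function $\bar U$ is finite and sublinear. Hence there is a vector $a$ with $a\cdot x\le\bar U(x)$ for all $x$, and with equality at $x=\bar F$. Since $\bar U(x)=0$ for $x\le0$, we have $a\ge0$. The objective of (P) is $a\cdot\bar F\ge U$. Finally, $x=(Q_{w,r_i})_i$ satisfies $a\cdot x\le kw+\sum_ir_i$. Maximizing over each $r_i$ gives feasibility. ∎

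Fix such a solution $a$, and write $M(\mathbf v)=\sum_i\mu_i(v_i)$. Under every coupling, $\mathbb E[M]\ge U$. It thus suffices to earn a fraction of $M(\mathbf v)$ on every profile.

### 3.2 The Score Auction

For $0\le w\le b$, let

$$
A_i(b,w)=\sum_{p>b}\frac{a_i(p)}{p-w}.
$$

This is continuous and nondecreasing in $w$, and nonincreasing in $b$. Put $d=\lceil\sqrt{2k}\rceil\le k$. The auction accepts arbitrary nonnegative bids and runs as follows.

1. Draw $\ell$ uniformly from $\{k-d+1,\dots,k\}$, and draw $u_1,\dots,u_n$ uniformly from $(0,1)$, all independently.
2. Give a bid $b$ of buyer $i$ the score $\max\{w\in[0,b]:A_i(b,w)\le u_i\}$. Reject the bid if this set is empty.
3. Serve the $\ell$ highest scores, breaking ties by index. Each winner pays the infimum of her winning bids.

Scores are nondecreasing in bids, so the auction is truthful for every outcome of the coins. The lowest bid with score at least $w$ is

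$$
P_i(w)=\min\{b\ge w:A_i(b,w)\le u_i\}.
$$

**Lemma 3.2.** *For all $v,w\ge0$,*

$$
\mathbb E\big[(P_i(w)-w)\,\mathbf 1[P_i(w)\le v]\big]\ge\mu_i(v)-\gamma_i(w).
$$

*Proof.* Let $p_0=\min\{b\ge w:A_i(b,w)\le1\}$ and $r=p_0-w$. The price $P_i(w)$ equals $p_0$ with probability $1-A_i(p_0,w)$. It equals each $p>p_0$ in $T_i^+$ with probability $a_i(p)/(p-w)$. Substituting this $r$ in the definition of $\gamma_i$ gives

$$
\gamma_i(w)\ge\mu_i(p_0)-r\,(1-A_i(p_0,w)).\tag{2}
$$

If $v\ge p_0$, the expectation equals $r(1-A_i(p_0,w))+\mu_i(v)-\mu_i(p_0)$, and (2) gives the claim.

If $v<p_0$, the expectation is zero, so we need $\gamma_i(w)\ge\mu_i(v)$. This is immediate from (2) when $r=0$. When $r>0$, the minimality of $p_0$ gives $a_i(p_0)/r+A_i(p_0,w)>1$. Then (2) yields $\gamma_i(w)\ge\mu_i(p_0)-a_i(p_0)\ge\mu_i(v)$. ∎

*Proof of Theorem 1.2.*

**Revenue.** Fix a profile and a value of $\ell$. Let $W_1\ge W_2\ge\cdots$ be the scores of the bids that are not rejected, padded with zeros. Let $\tau_i$ be the $\ell$-th entry of this list when buyer $i$ is left out. It is independent of $u_i$, and $\tau_i\le W_\ell$.

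Almost surely, $u_i$ differs from the finitely many values of $A_i(\cdot,\tau_i)$. In that case, every bid $b\ge P_i(\tau_i)$ with $b>\tau_i$ has score strictly above $\tau_i$. So buyer $i$'s critical bid is $P_i(\tau_i)$, and ties can matter only when this bid equals $\tau_i$.

Every winner has $\tau_i=W_{\ell+1}$, and there are $\ell$ winners whenever $W_{\ell+1}>0$. The revenue is therefore almost surely

$$
\ell W_{\ell+1}+\sum_i(P_i(\tau_i)-\tau_i)\,\mathbf 1[P_i(\tau_i)\le v_i].
$$

Feasibility in (P) gives $\sum_i\gamma_i(\tau_i)\le\sum_i\gamma_i(W_\ell)\le kW_\ell$. By Lemma 3.2, the expected revenue satisfies

$$
\mathrm{Rev}_\ell\ \ge\ \ell\,\mathbb E[W_{\ell+1}]+\big(M-k\,\mathbb E[W_\ell]\big)^+ .
$$

For the smallest $\ell$, bound the positive part below by zero. For every other $\ell$, bound it below by $\frac{\ell-1}{k}(M-k\,\mathbb E[W_\ell])$. The terms in $W$ then telescope, and

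$$
\frac1d\sum_\ell\mathrm{Rev}_\ell\ \ge\ \frac Md\sum_{j=k-d+1}^{k-1}\frac jk
=\Big(1-\frac1d-\frac{d-1}{2k}\Big)M\ \ge\ \Big(1-\sqrt{2/k}\Big)M .
$$

**Computation.** For fixed $w$, the maximum defining $\gamma_i(w)$ is attained at $r=0$ or at some $r=p-w$. So each constraint of (P) is expressed by polynomially many linear inequalities.

Let $t_{\min}$ and $t_{\max}$ be the extreme positive values. Impose the constraint only at $w=0$ and on a geometric grid of ratio $1+1/k$ that starts at $t_{\min}/(k+1)$ and extends past $t_{\max}$. Solve this linear program, and multiply the solution by $\theta=k/(k+1)$. The new functions $\gamma_i$ are at most $\theta$ times the old ones.

The scaled solution is feasible for (P):

- Between grid points, this follows from the monotonicity of $\gamma_i$.
- Above $t_{\max}$, each $\gamma_i$ is constant.
- Below the grid, the constraint at zero gives $\sum_pa_i(p)/p\le1$. Since $p-w\ge\theta p$, the new $\gamma_i(w)$ is zero. ∎

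### 3.3 Static Posted Prices

*Proof of Theorem 1.3.*

**Lower bound.** The constraint of (P) at $w=0$ gives $\sum_pa_i(p)/p\le1$. Independently offer each buyer $i$ the price $p$ with probability $a_i(p)/p$, and make no offer with the remaining probability. Approach the buyers in decreasing order of price.

Fix a profile, and let $N_z$ count the buyers whose price lies in $(z,v_i]$. The revenue is $\int_0^\infty\min\{k,N_z\}\,dz$. The function $\Lambda(z)=\mathbb E[N_z]$ is nonincreasing and right-continuous, and it integrates to $M$.

For $t\ge0$, put $E(t)=\int(\Lambda(z)-t)^+dz$, and write $\{\Lambda>t\}=[0,z_t)$. Then $E'(t)=-z_t$ almost everywhere, and

$$
E(t)\le\int_0^{z_t}\big(\Lambda(z)-\Lambda(z_t)\big)\,dz\le\sum_i\mu_i(z_t)\le kz_t .
$$

Hence $E(t)\le Me^{-t/k}$.

A sum of independent Bernoulli variables is dominated in the convex order by the Poisson variable with the same mean. If $Y$ is a sum of $k$ independent unit exponentials, this gives

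$$
\mathbb E(N_z-k)^+\le\mathbb E(\mathrm{Poisson}(\Lambda(z))-k)^+=\mathbb E(\Lambda(z)-Y)^+ .
$$

The expected revenue is therefore at least $M-\mathbb E[E(Y)]\ge M\big(1-(1+1/k)^{-k}\big)$.

**Upper bound.** Fix an integer $L\ge3$, and let $H$ be the largest integer with $\sum_{j\le H}1/j\le L$. Take $n=kL$ buyers with $\Pr[v\ge j]=1/j$ on $\{1,\dots,H\}$. Then $\mathbb E[v]>L-1$ and $\ln H\le L$.

At cost $w$, post each integer $j\in(\lceil w\rceil,H]$ with probability $1/(L(j-\lceil w\rceil))$. This earns profit at least $(v-1-w)/L$ from type $v$. So $J(G,w)\ge\frac1L\sum_i(\mathbb E_{G_i}[v]-1)$, and $U\ge k(L-2)$.

Now let all buyers have the same value $v$. Fixed prices earn at most the sum of the $k$ highest prices not exceeding $v$. To bound this sum, we may assume that all prices lie in $\{1,\dots,H\}$. Sort them, and split them into $k$ chains by index modulo $k$. Each chain contributes at most its highest acceptable price.

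For a chain $x_1\le\dots\le x_L$, put $t_j=\ln(x_j/x_{j-1})$. Using $1-e^{-t}\le1-2/e+t/e$, its expected contribution is at most

$$
1+\sum_{j\ge2}(1-e^{-t_j})\le1+L(1-1/e).
$$

Thus every static mechanism guarantees at most $k(1+L(1-1/e))$. By Theorem 1.2, $\mathsf{OPT}\ge(1-\sqrt{2/k})\,k(L-2)$. Let $L\to\infty$. ∎

### 3.4 Selling Goods Separately

We use Carroll's theorem [Car17] in the following form. Consider one agent whose real-valued utility is additive across finitely many components, each with a finite type space and a given marginal. Then some coupling of the marginals makes the optimal revenue equal to the sum of the optimal revenues of the components.

*Proof of Theorem 1.4.* Let $U_j$ be the value of $U$ for good $j$ alone. By Theorem 1.2, the separate auctions guarantee $(1-\sqrt{2/k})\sum_jU_j$.

For the upper bound, draw nearly optimal tuples $(\lambda_j,G_{1j},\dots,G_{nj})$ independently for the goods. For each realization and each buyer $i$, apply Carroll's theorem to her net values $v_{ij}-\lambda_j$, with profit in the role of payment. This gives a coupling $G_i$ of the $G_{ij}$ with

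$$
\Pi_i(G_i,\lambda)=\sum_j\Pi(G_{ij},\lambda_j).
$$

Draw the buyers independently from the $G_i$. All unconditional marginals are correct, and Lemma 2.1 bounds the revenue by $\sum_jU_j$, up to an arbitrarily small error. ∎

## 4 Optimal Guarantee with Large Supply (Theorem 1.1)

The upper bounds are in Lemma 2.1. Section 4.1 constructs menus for each cost vector, and Section 4.2 chooses among them truthfully.

### 4.1 Menus for a Known Cost Vector

**Lemma 4.1.** *There are functions $\mu_i:T_i\to\mathbb R$ and $g_i:\mathbb R_{\ge0}^m\to\mathbb R$, and menus $(p_i^\lambda,q_i^\lambda)\in\mathcal M_i(\lambda)$, such that for all $\lambda\ge0$:*

1. *$\sum_i\mathbb E_{F_i}[\mu_i]=U$ and $\sum_ig_i(\lambda)\le k\|\lambda\|$;*
2. *$g_i(0)\le g_i(\lambda)\le g_i(0)+\|\lambda\|$;*
3. *$p_i^\lambda(v)-\lambda\cdot q_i^\lambda(v)\ge(\mu_i(v)-g_i(\lambda))^+$ for all $v\in T_i$.*

*Proof.* As a function of the marginals, $U$ is finite and convex on $\prod_i\Delta(T_i)$. The point $F$ lies in the relative interior, so $U$ has a supporting affine function there. Absorbing its constant term, write it as $G\mapsto\sum_i\mathbb E_{G_i}[\mu_i]$. It equals $U$ at $F$, and it is at most $J(G,\lambda)$ for all $G$ and $\lambda$.

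Define

$$
g_i(\lambda)=\max_{G_i}\big[\mathbb E_{G_i}[\mu_i]-\Pi_i(G_i,\lambda)\big].
$$

Maximizing over each $G_i$ separately gives item 1. Item 2 follows from (1). By the minimax theorem,

$$
\max_{(p,q)\in\mathcal M_i(\lambda)}\ \min_{G_i}\ \mathbb E_{G_i}[p-\lambda\cdot q-\mu_i]=-g_i(\lambda).
$$

An optimal menu in this expression satisfies item 3. ∎

As before, put $M=\sum_i\mu_i(v_i)$. Its expectation is $U$ under every coupling.

### 4.2 Learning the Cost Vector

Fix $\epsilon<1/20$, and assume $k\ge Cm\epsilon^{-4}\ln(m/\epsilon)$ for a sufficiently large $C$. Put $\eta=\epsilon^2k/12$ and $r=\lceil\epsilon^2k\rceil$. Add $k$ dummy buyers with zero valuation and $\mu_i=g_i=0$. Let $h_i=\max_Bv_i(B)$.

**The mechanism.**

1. Put each buyer in a sample $S$ independently with probability $\epsilon$. Sampled buyers receive and pay nothing. Let $H$ be the $r$-th largest $h_i$ in $S$, or zero if $|S|<r$. Call buyer $i$ *small* if $h_i\le H$, and *large* otherwise.

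2. With probability $\epsilon$, run the *fallback* and stop. In the fallback, the unsampled buyers are visited in a fixed order. While all goods are in stock, each may buy any bundle at price $H$, with ties resolved in favor of buying.

3. Otherwise, form a grid $\mathcal G\subset\mathbb R^m$. Each coordinate takes the values $(1+\epsilon)^t\eta H/(km)$ for $t=0,\dots,t^*$, where $t^*$ is the least integer with $(1+\epsilon)^{t^*}\eta/(km)\ge2m$. For $\lambda\in\mathcal G$, define

$$
\hat R(\lambda)=\frac1\epsilon\sum_{i\in S\text{ small}}p_i^\lambda(v_i),\qquad
\hat D(\lambda)=\frac1\epsilon\sum_{i\in S\text{ small}}q_i^\lambda(v_i).
$$

4. Choose a distribution $\nu$ on $\mathcal G$ that solves

$$
V=\max_\nu\ \mathbb E_\nu\big[\hat R(\lambda)-4\epsilon k\|\lambda\|\big]\quad\text{subject to}\quad\mathbb E_\nu[\hat D_j(\lambda)]\le(1-6\epsilon)k\quad\forall j.\tag{3}
$$

5. Visit the unsampled buyers in a fixed order. While all goods are in stock, offer each the menu $(p_i^\lambda,q_i^\lambda)$ for a fresh draw $\lambda\sim\nu$.

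Program (3) is feasible. If $H>0$, let $\lambda^\circ$ be a grid point with all coordinates in $(H,(1+\epsilon)H]$. Individual rationality and nonnegative profit force every small buyer to take the null option at $\lambda^\circ$. If $H=0$, the same holds for $\lambda^\circ=0$, because small buyers then have zero valuation.

A buyer's report affects neither her membership in $S$ nor the menu she faces. So the mechanism is truthful and feasible, and all payments are nonnegative.

**Accuracy of the sample.** Fix a profile, and for the analysis index the buyers so that $h_1\ge h_2\ge\cdots$. Let $R(\lambda)$, $D(\lambda)$ and $\Phi(\lambda)=R(\lambda)-\lambda\cdot D(\lambda)$ be the total payment, demand and profit of *all* small buyers under the menus for $\lambda$. Put $\hat\Phi(\lambda)=\hat R(\lambda)-\lambda\cdot\hat D(\lambda)$.

Call $S$ *good* if the $r$-th sampled buyer has index in $[\epsilon k/2,\,3\epsilon k]$ and, for all $\lambda\in\mathcal G$ and all $j$,

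$$
|\hat R-R|\le\epsilon R+\eta H,\qquad|\hat\Phi-\Phi|\le\epsilon\Phi+\eta H,\qquad|\hat D_j-D_j|\le\epsilon D_j+\eta.\tag{4}
$$

**Lemma 4.2.** *The sample is good with probability at least $1-\epsilon$.*

*Proof.* By the Chernoff bound, the index condition fails with probability $e^{-\Omega(\epsilon^2k)}$. When it holds, $H$ is one of at most $3\epsilon k$ fixed numbers. Fix one of them. This determines the grid and the set of small buyers. If the number is zero, all quantities in (4) vanish.

Otherwise, each small buyer's payment and profit lie in $[0,H]$, and her demand for each good lies in $[0,1]$. For a sum $X$ of independent variables in $[0,1]$, Bernstein's inequality gives

$$
\Pr\big[|X-\mathbb EX|\ge\epsilon\,\mathbb EX+t\big]\le2e^{-\epsilon t/3}.
$$

With $t=\epsilon\eta$, each inequality in (4) fails with probability at most $2e^{-\epsilon^4k/36}$. We take a union bound over at most $3\epsilon k(m+2)|\mathcal G|$ events. Since $\ln|\mathcal G|=O(m\ln(m/\epsilon))$, the total is at most $\epsilon/2$ for large $C$. ∎

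**Value of the program.** Define

$$
f_i(\lambda)=(\mu_i(v_i)-g_i(\lambda))^+,\qquad
K=\Big(M-\sum_{i\text{ large}}f_i(0)\Big)^+ .
$$

Lemma 4.1 gives $\sum_if_i(\lambda)\ge M-k\|\lambda\|$ and $f_i(\lambda)\le f_i(0)$. Together with $\Phi\ge0$, this yields

$$
\Phi(\lambda)\ge K-k\|\lambda\|\qquad\text{for all }\lambda\ge0.\tag{5}
$$

When every cost equals $H$, no small buyer yields positive profit. So (5) implies $K\le kmH$.

**Lemma 4.3.** *If $S$ is good, then $V\ge(1-11\epsilon)K-2\eta H$.*

*Proof.* By linear programming duality,

$$
V=\min_{y\ge0}\Big\{(1-6\epsilon)k\|y\|+\max_{\lambda\in\mathcal G}\big[\hat R(\lambda)-y\cdot\hat D(\lambda)-4\epsilon k\|\lambda\|\big]\Big\}.
$$

If $\|y\|>mH$, take $\lambda=\lambda^\circ$. The expression in braces is then at least $(1-6\epsilon-4\epsilon(1+\epsilon))kmH\ge(1-11\epsilon)K$.

If $\|y\|\le mH$, round $y$ up to the grid. This gives $\lambda\ge y$ with $k\|\lambda\|\le(1+\epsilon)k\|y\|+\eta H$. By (4), (5) and $\Phi\ge0$,

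$$
\hat R(\lambda)-y\cdot\hat D(\lambda)\ge\hat\Phi(\lambda)\ge(1-11\epsilon)(K-k\|\lambda\|)-\eta H .
$$

The expression in braces is therefore at least

$$
(1-11\epsilon)K+(1-6\epsilon)k\|y\|-(1-7\epsilon)k\|\lambda\|-\eta H .
$$

Since $(1-7\epsilon)(1+\epsilon)\le1-6\epsilon$, the claim follows. ∎

*Proof of Theorem 1.1.* We show that the expected revenue is at least $(1-17\epsilon)M$ on every profile. Payments are nonnegative, so we may assume $M>0$. Condition on a good sample. There are then at most $3\epsilon k$ large buyers.

**Supply.** Imagine running step 5 without stock limits. By (3) and (4), the expected demand for each good is at most

$$
\frac{(1-6\epsilon)k+\eta}{1-\epsilon}+3\epsilon k\le(1-\epsilon)k .
$$

The buyers' draws are independent, so some good's demand reaches $k$ with probability at most $me^{-\epsilon^2k/2}\le\epsilon$. Each unsampled buyer is thus reached with probability at least $1-\epsilon$, independently of her own draws.

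**Payments.** Without stock limits, the unsampled small buyers pay a total of

$$
R(\lambda)-\epsilon\hat R(\lambda)\ge(1-2\epsilon)\hat R(\lambda)-\eta H
$$

under the menus for $\lambda$. Each large buyer pays at least $f_i(\lambda)\ge f_i(0)-\|\lambda\|$. Put

$$
X=K+\sum_{i\notin S\text{ large}}f_i(0).
$$

Since $3\epsilon k\le(1-2\epsilon)\,4\epsilon k$, Lemma 4.3 bounds the total expected payment below by

$$
(1-2\epsilon)V+(X-K)-\eta H\ \ge\ (1-13\epsilon)X-3\eta H .
$$

**The fallback.** At least $\epsilon k/2-r\ge\epsilon k/4$ unsampled buyers have $h_i\ge H$. So the fallback earns at least $\epsilon kH/4$. Combining the two branches and the stock limits, the conditional expected revenue is at least

$$
(1-15\epsilon)X-3\eta H+\frac{\epsilon^2kH}{4}=(1-15\epsilon)X .
$$

**Averaging over the sample.** Define numbers $c_i$, which do not depend on $S$, by

$$
c_1+\dots+c_j=\min\{M,\ f_1(0)+\dots+f_j(0)\}.
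$$

Then $0\le c_i\le f_i(0)$ and $\sum_ic_i\le M$. The large buyers form a prefix, so their $c_i$ sum to $M-K$. Hence $X\ge M-\sum_{i\in S}c_i$.

The right-hand side lies in $[0,M]$ and has expectation at least $(1-\epsilon)M$. Discarding samples that are not good loses at most $\epsilon M$, by Lemma 4.2. The expected revenue is therefore at least

$$
(1-15\epsilon)(1-2\epsilon)M\ge(1-17\epsilon)M .
$$

Since $\mathbb E[M]=U$ under every coupling, $\mathsf{OPT}\ge(1-17\epsilon)U$. Replacing $\epsilon$ by $\epsilon/17$ completes the proof. ∎

## 5 Conclusion

With large supply, unknown correlation among buyers reduces to uncertainty about one vector of shadow costs. The seller prepares a menu for each buyer and each cost vector, and uses the other buyers' reports to choose among them. Nature can do essentially no better than to draw a public shock and make the buyers independent given that shock.

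Several questions remain.

- For identical units, we do not know whether the gap between $\mathsf{OPT}$ and $U$ can be of order $1/\sqrt k$.
- Theorem 1.1 needs supply nearly linear in the number of goods, while Theorem 1.4 needs no such dependence. Does supply logarithmic in $m$ suffice for general valuations?
- Our proof of Theorem 1.1 does not compute the targets $\mu_i$ or solve (3) efficiently. It would be useful to do so for unit-demand buyers.
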